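\documentclass{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\EEE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\area}{Area}

\title[Random disc-polygons in a disc-polygon]{A short proof of the
asymptotic formulas for random disc-polygons in a disc-polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fodor, Kevei and V\'{\i}gh
\cite{FKV23} on the expected vertex number and missed area of a uniform
random disc-polygon in a disc-polygon. Disc-caps are parametrised by
their endpoints, so that the geometry reduces to one estimate for a
triangle. The proof also provides error terms.
\end{abstract}

\maketitle

\section{Introduction and results}

Take $n$ independent uniform random points in a convex body $K$ of the
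Euclidean plane $\EEE^2$, and let $K_n^*$ be their convex hull. R\'enyi
and Sulanke \cite{RS63,RS64} discovered that the behaviour of $K_n^*$ for
large $n$ is governed by the boundary of $K$. For a convex polygon $K$
they obtained
\begin{equation}\label{RS}
\EE f_0(K_n^*)=\frac23 f_0(K)\ln n+O(1),
\end{equation}
where $f_0$ counts vertices, and they also identified the constant term.
Later developments are surveyed by B\'ar\'any \cite{B08}.

This note concerns the model in which discs of a fixed radius $r>0$ take
over the role of half-planes. Write $B$ for the closed unit disc about
the origin and $S^1$ for its boundary. A planar convex body is an
\emph{$r$-disc-polygon} if its boundary consists of finitely many circular
arcs of radius $r$. Such a body is the intersection of the discs whose
boundaries carry its edges. The \emph{$r$-hull} $[X]_r$ of a set $X$ is the
intersection of the translates of $rB$ that contain $X$. If $X$ is a finite
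set of at least two points in an open disc of radius $r$, then $[X]_r$ is
an $r$-disc-polygon, its vertices belong to $X$, and it is the $r$-hull of
its vertices. For these elementary facts and further background, see
\cite{BLNP07,BLN}.

Fix an $r$-disc-polygon $P$, choose $x_1,\ldots,x_n$ independently and
uniformly in $P$, and put $P_n^r=[\{x_1,\ldots,x_n\}]_r\subset P$. We
prove the following.

\begin{theorem}\label{main}
For every $r$-disc-polygon $P$, as $n\to\infty$,
\begin{equation}\label{main:vert}
\EE f_0(P_n^r)=\frac23 f_0(P)\ln n+O(1)
\end{equation}
and
\begin{equation}\label{main:area}
n\,\EE\area(P\setminus P_n^r)=\frac23 f_0(P)\area(P)\ln n+O(1).
\end{equation}
The implied constants depend only on $P$.
\end{theorem}

Division by $\ln n$ gives the two limit formulas that form the main
theorem of Fodor, Kevei and V\'{\i}gh \cite{FKV23}. Their proof describes a
disc-cap by its normal and its height. In these coordinates the shape of
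a small cap depends on how close its normal is to the ends of the normal
cone of a vertex. The small caps are therefore divided into four families
with the help of two auxiliary small parameters, and the case $f_0(P)=2$
needs an additional argument.

We describe a disc-cap by the two points where its circle crosses
$\partial P$. If the cap cuts off a single vertex, and these points are at
arc-distances $a$ and $b$ from it, then both the area of the cap and its
weight in the integral for $\EE f_0(P_n^r)$ are constant multiples of
$ab\,(1+O(a+b))$, \emph{whatever the ratio $a/b$ is}
(Lemma~\ref{corner}). This is the only asymptotic estimate of caps that
we need, since every other cap is controlled by the caps of this kind that
it contains. No limit is taken in an auxiliary parameter, and
disc-polygons with two vertices are not exceptional.

Several ingredients are borrowed. Counting edges by empty caps, sorting
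the caps by the sides that they meet, and reducing each corner to an
integral of a function of $ab$ is the scheme by which R\'enyi and Sulanke
\cite{RS63} proved \eqref{RS}. Our point is that Lemma~\ref{corner} can
replace the affine invariance on which they relied. The first
substitution in Section~\ref{sec:proof} goes back to Santal\'o \cite{S46},
and it is used, in other coordinates, in \cite{FKV14,FKV23}. The second
is the version for circles of the classical description of a chord by its
endpoints, familiar from Pleijel's identity, see \cite{M22}. As in
\cite{FKV23}, the missed area is obtained from the $r$-convex form
\cite{FKV14} of Efron's identity \cite{E65}. All of these steps are
proved below.

For smooth convex discs of curvature greater than $1/r$ the expected
vertex number has order $n^{1/3}$, while for $rB$ it has a finite limit;
both results are from \cite{FKV14}. Exact distributions for small samples
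were recently found by Bak\'o-Szab\'o, Besau and Fodor \cite{BBF}.

\section{Disc-caps and their endpoints}\label{sec:caps}

By scaling, let $r=1$, and write $P_n=P_n^1$, $A=\area(P)$ and
$k=f_0(P)$. The case when $P$ is a unit disc is left to the end of
Section~\ref{sec:proof}. Until then $k\ge2$ and
$P=\bigcap_{i=1}^k(B+c_i)$, where the $c_i$ are distinct and the edges of
$P$ are the arcs $P\cap(S^1+c_i)$. All implied constants depend only on
$P$. We use the following evident fact.
\begin{itemize}
\item[$(*)$] If $c\ne c'$, then $(S^1+c)\cap(B+c')$ is empty, a point, or
an arc shorter than $\pi$ whose relative interior lies in the interior of
$B+c'$.
\end{itemize}

As $P$ lies in two different unit discs, its diameter is less than $2$.
So for distinct $p,q\in P$ there is a unique unit circle through $p$ and
$q$ whose centre $c(p,q)$ is to the left of the directed line $pq$. Let
$L(p,q)$ be its shorter arc between $p$ and $q$, which runs from $p$ to
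$q$ counterclockwise. The length $\ell$ of this arc satisfies
$\ell\le\ell_0$ for a constant $\ell_0=\ell_0(P)<\pi$. By $(*)$, every
unit disc that contains $p$ and $q$ contains $L(p,q)$, and each edge of
$P$ is an arc of this form.

For distinct $p,q\in\partial P$, let $\Gamma(p,q)$ be the open arc of
$\partial P$ that runs counterclockwise from $p$ to $q$. Let $\Omega$ be
the set of pairs $(p,q)$ for which $\Gamma(p,q)$ contains a vertex, or
equivalently, $c(p,q)\notin\{c_1,\ldots,c_k\}$. For $(p,q)\in\Omega$ we
define the \emph{disc-cap with endpoints $p$ and $q$} and its area by
\[
D(p,q)=P\setminus(B+c(p,q)),\qquad A(p,q)=\area(D(p,q)).
\]

\begin{lemma}\label{endpoints}
The map $(p,q)\mapsto c(p,q)$ is a bijection from $\Omega$ onto the set of
points $c\notin\{c_1,\ldots,c_k\}$ for which $S^1+c$ meets the interior of
$P$. For $(p,q)\in\Omega$ the circle $S^1+c(p,q)$ meets $P$ in $L(p,q)$,
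and $D(p,q)$ is the region between $L(p,q)$ and $\Gamma(p,q)$. If also
$(p',q')\in\Omega$ and $\Gamma(p',q')\subset\Gamma(p,q)$, then
$D(p',q')\subset D(p,q)$.
\end{lemma}

\begin{proof}
If $(p,q)\in\Omega$, then $L(p,q)$ passes through the interior of $P$ by
$(*)$. Conversely, for $c$ as in the statement, $P\cap(S^1+c)$ is an
intersection of $k$ arcs shorter than $\pi$, hence it is a single such
arc. By $(*)$, exactly its two endpoints lie on $\partial P$, so
$c=c(p,q)$ for a unique $(p,q)\in\Omega$. The arc cuts $P$ into two
regions. The one on its left is $P\cap(B+c)$, and the one on its right,
which borders on $\Gamma(p,q)$, is $D(p,q)$.

For the last claim, note that $B+c(p',q')$ contains
$\partial P\setminus\Gamma(p,q)$. In particular it contains $p$ and $q$,
and therefore $L(p,q)$. Thus it contains the boundary of the convex set
$P\setminus D(p,q)$, and so the whole set.
\end{proof}

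Let $\alpha$ and $\beta$ be the angles of $D(p,q)$ at $p$ and $q$. The
weight of the cap in our integral will be
\begin{equation}\label{weight}
w(p,q)=\frac{\ell-\sin\ell}{\sin\ell}\,\sin\alpha\,\sin\beta .
\end{equation}
It is bounded on $\Omega$, because $\ell\le\ell_0<\pi$.

\begin{lemma}\label{corner}
Suppose that $\Gamma(p,q)$ contains exactly one vertex $v$. Let
$\theta\in(0,\pi)$ be the interior angle of $P$ at $v$, and let $a$ and $b$
be the lengths of $\Gamma(p,v)$ and $\Gamma(v,q)$. Then, uniformly over
all such caps,
\[
A(p,q)=\frac{ab}{2}\bigl(\sin\theta+O(a+b)\bigr),\qquad
w(p,q)=\frac{ab}{6}\bigl(\sin^2\theta+O(a+b)\bigr).
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (p) at (5,0);
\coordinate (q) at (0,0);
\coordinate (v) at (1.6,2);
\filldraw[thick,fill=gray!20] (p) to[bend right=16.4] (v)
  to[bend right=10.5] (q) to[bend left=20.9] (p);
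\draw[dashed] (p)--(v)--(q)--cycle;
\node[right] at (p) {$p$};
\node[left] at (q) {$q$};
\node[above] at (v) {$v$};
\node at (3.6,1.5) {$a$};
\node at (0.5,1.25) {$b$};
\node at (2.3,0.75) {$\ell$};
\end{tikzpicture}
\caption{A cap with one vertex and the triangle $pvq$}
\label{fig}
\end{figure}

\begin{proof}
We compare the cap with the triangle $pvq$, see Figure~\ref{fig}. The
sides of the triangle are the chords of unit circular arcs of lengths
$a,b,\ell\le\ell_0$. An arc of length $x$ has a chord of length
$2\sin(x/2)$, meets it at the angle $x/2$, and encloses with it the area
$\sigma(x)=(x-\sin x)/2$. The derivative of $2\sin(x/2)$ is bounded away
from zero on $[0,\ell_0]$, so the triangle inequality gives
\begin{equation}\label{key}
\ell-a=O(b),\qquad \ell-b=O(a).
\end{equation}
Directed from $p$ towards $q$, all three arcs lie to the right of their
chords. Hence the angles of the triangle at $v$ and at $p$ are
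\[
\theta'=\theta-\frac{a+b}{2},\qquad
\alpha'=\alpha+\frac{\ell-a}{2}=\alpha+O(b).
\]

Computing in two ways the area of the part of $P$ to the right of the
line $pq$, we get
\[
A(p,q)+\sigma(\ell)
=2\sin\frac a2\,\sin\frac b2\,\sin\theta'+\sigma(a)+\sigma(b).
\]
The first term on the right is $\frac12ab(\sin\theta+O(a+b))$. If
$b\le a$, then $\sigma(b)=O(a^2b)$, and also
$\sigma(\ell)-\sigma(a)=O(a^2b)$ by \eqref{key} and
$\sigma'(x)=O(x^2)$. The case $a\le b$ is symmetric, and the first formula
follows.

By the law of sines,
\[
\ell\sin\alpha=\ell\sin\alpha'+O(\ell b)
=\frac{\ell\sin(b/2)}{\sin(\ell/2)}\,\sin\theta'+O(\ell b)
=b\bigl(\sin\theta+O(a+b)\bigr).
\]
In the same way, $\ell\sin\beta=a(\sin\theta+O(a+b))$. The second formula
is the product of these two relations and of
$(\ell-\sin\ell)/(\ell^2\sin\ell)=1/6+O(a+b)$.
\end{proof}

\begin{cor}\label{lower}
There is a constant $\gamma=\gamma(P)>0$ such that $A(p,q)\ge\gamma ab$
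whenever some vertex divides $\Gamma(p,q)$ into arcs of lengths $a$ and
$b$. These arcs may contain further vertices.
\end{cor}

\begin{proof}
Shorten the two arcs towards the vertex to lengths $\eta a$ and $\eta b$,
where $\eta=\eta(P)>0$ is a small constant. Since $a+b$ is at most the
perimeter of $P$, we can choose $\eta$ so that the new cap has only one
vertex and, by Lemma~\ref{corner}, area at least
$\frac14\eta^2ab\sin\theta$. By Lemma~\ref{endpoints}, it is contained in
$D(p,q)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $n\ge3$ and $N=n-2$. Almost surely no three sample points lie on a
unit circle, and $P_n$ has as many vertices as edges. Its edges, directed
counterclockwise, are then precisely the arcs $L(x_i,x_j)$, $i\neq j$, for
which $B+c(x_i,x_j)$ contains the other $N$ points. Therefore
\[
\EE f_0(P_n)=\frac{n(n-1)}{A^2}\int_P\int_P
\left(\frac{\area\bigl(P\cap(B+c(x,y))\bigr)}{A}\right)^{N}\dd x\,\dd y.
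\]
Put $u(\varphi)=(\cos\varphi,\sin\varphi)$, and substitute
$x=c+u(\varphi)$, $y=c+u(\psi)$, where $c=c(x,y)$, the angle $\varphi$ is
taken modulo $2\pi$, and $0<\psi-\varphi<\pi$. Since
$y-x=u(\psi)-u(\varphi)$ does not involve $c$, the Jacobian is
$|\det(u'(\varphi),u'(\psi))|=\sin(\psi-\varphi)$. For fixed $c$, the
points $x$ and $y$ range, in this order, over the arc $P\cap(S^1+c)$. If
$\ell$ is the length of this arc (zero if it is empty), then the
integration over the angles yields
$\int_0^\ell\int_0^\psi\sin(\psi-\varphi)\,\dd\varphi\,\dd\psi
=\ell-\sin\ell$. Thus
\begin{equation}\label{centres}
\EE f_0(P_n)=\frac{n(n-1)}{A^2}\int_{\EEE^2}
\left(\frac{\area(P\cap(B+c))}{A}\right)^{N}(\ell-\sin\ell)\,\dd c.
\end{equation}

Next we substitute $c=c(p,q)$ with $(p,q)\in\Omega$, using
Lemma~\ref{endpoints} and arc-length on $\partial P$. We may assume that
neither $p$ nor $q$ is a vertex, as this only excludes centres on $k$
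circles. Differentiation of $|p-c|^2=|q-c|^2=1$ gives
\[
\langle p-c,\dd c\rangle=\pm\sin\alpha\,\dd p,\qquad
\langle q-c,\dd c\rangle=\pm\sin\beta\,\dd q,
\]
where $\dd p$ and $\dd q$ are the arc-length elements. As
$\det(p-c,q-c)=\sin\ell$, the Jacobian is $\sin\alpha\sin\beta/\sin\ell$.
In view of \eqref{weight},
\begin{equation}\label{pairs}
\EE f_0(P_n)=n(n-1)\iint_\Omega F\,\dd p\,\dd q,\qquad
F=\left(1-\frac{A(p,q)}{A}\right)^{N}\frac{w(p,q)}{A^2}.
\end{equation}

\smallskip

First consider the pairs for which $\Gamma(p,q)$ contains at least two
vertices, and hence a whole edge $e$. For a fixed edge $e$, of length
$|e|$, the lengths $s$ and $t$ of the two components of
$\Gamma(p,q)\setminus e$ are arc-length coordinates for $p$ and $q$.
Corollary~\ref{lower}, applied at both ends of $e$, gives
$A(p,q)\ge\gamma|e|\max(s,t)$. Since $w$ is bounded, the integral of $F$
over these pairs is at most a constant times
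\begin{equation}\label{long}
\sum_e\int_0^\infty\!\!\int_0^\infty
\exp\left(-\frac{\gamma|e|N(s+t)}{2A}\right)\dd s\,\dd t=O(N^{-2}).
\end{equation}

\smallskip

Now consider the pairs for which $\Gamma(p,q)$ contains a given vertex $v$
and no other. In the notation of Lemma~\ref{corner} they form a rectangle
$R=\{0<a<a_0,\ 0<b<b_0\}$, where $a_0$ and $b_0$ are the lengths of the
edges at $v$. With $\lambda=\sin\theta/(2A)$, the lemma reads
\[
\frac{A(p,q)}{A}=\lambda ab+O(ab(a+b)),\qquad
\frac{w(p,q)}{A^2}=\frac23\lambda^2ab+O(ab(a+b)).
\]
So the numbers $1-A(p,q)/A$ and $e^{-\lambda ab}$ differ by $O(ab(a+b))$.
By Corollary~\ref{lower}, both lie in $[0,e^{-\mu ab}]$, where
$\mu=\min(\lambda,\gamma/A)$. By the mean value theorem, their $N$th
powers differ by $O(Nab(a+b)e^{-\mu Nab})$. Hence, throughout $R$,
\begin{equation}\label{expansion}
F=\frac23\lambda^2ab\,e^{-\lambda Nab}
+O\bigl((a+b)\,ab\,(1+Nab)\,e^{-\mu Nab}\bigr).
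\end{equation}
The error term integrates to $O(N^{-2})$. Indeed, for every $a>0$ the
substitution $t=Nab$ gives
\[
\int_0^\infty a\cdot ab\,(1+Nab)\,e^{-\mu Nab}\,\dd b
=\frac1{N^2}\int_0^\infty t(1+t)e^{-\mu t}\,\dd t,
\]
the same holds with $a$ and $b$ interchanged, and $R$ is bounded. In the
main term we replace $b$ by $t=\lambda Nab$. Then
$0<t<T=\lambda Na_0b_0$ and $a_0t/T<a<a_0$, so
\[
\iint_R\lambda^2ab\,e^{-\lambda Nab}\,\dd a\,\dd b
=\frac1{N^2}\int_0^T te^{-t}\ln\frac Tt\,\dd t
=\frac{\ln N+O(1)}{N^2}.
\]
Thus each of the $k$ vertices contributes $\frac23\ln n+O(1)$ to
\eqref{pairs}. Together with \eqref{long}, this proves \eqref{main:vert}
for $k\ge2$.

\smallskip

If $P=B$, then $k=0$, and the derivation of \eqref{centres} is unchanged.
For $|c|\le2$, the set $B\setminus(B+c)$ has area at least $|c|/2$, since
each line parallel to $c$ and within distance $1/2$ of the origin meets it
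in a segment of length at least $\min(|c|,\sqrt3)$. So the integral in
\eqref{centres} is at most
$\pi\int_{\EEE^2}e^{-N|c|/(2\pi)}\,\dd c=O(N^{-2})$, and
\eqref{main:vert} holds in this case too.

Finally, almost surely a sample point is a vertex of $P_{n+1}$ if and
only if it is outside the $1$-hull of the other $n$ points. This gives
Efron's identity
\[
\EE f_0(P_{n+1})=(n+1)\,\frac{\EE\area(P\setminus P_n)}{A},
\]
and \eqref{main:area} follows from \eqref{main:vert}. \qed

\end{document}
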